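\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{\bf Covariant integration by parts\\ at any temperature and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A hot or dense medium spoils the $(d+1)$-dimensional integration-by-parts (IBP) identities of vacuum field theory. Temporal derivatives leave boundary terms, while spatial derivatives alone generate frequency numerators. We show that the $2\times2$ minors of the matrix of vacuum IBP operators have neither defect. They give homogeneous, Lorentz-covariant identities for any temperature $T$, chemical potentials $\mu$, masses and external momenta. For massless vacuum diagrams, we prove that they generate every relation among covariant integrals that follows from spatial IBP. We then solve one of them in closed form. The result is a thermal triangle rule, valid at any loop order for all integer propagator powers and polynomial numerators. It implies that, at any $T$ and $\mu$, all massless two-loop vacuum sum-integrals factorize, and all three-loop ones reduce to basketballs and one-loop factors. It also eliminates four of the ten non-factorizing four-loop topologies, including the planar nine-line one. We prove that spatial IBP within their sectors cannot eliminate the other six.
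\end{abstract}

\tableofcontents

\section{Introduction}

High-order perturbation theory depends on the linear relations that integration by parts (IBP) provides between Feynman integrals~\cite{CT}. In vacuum they can be solved for given indices by elimination~\cite{Laporta}. In favorable cases they can be solved for all indices at once, the best-known example being the triangle rule. The need for such tools in a medium is illustrated by the recently completed four-loop pressures of cold quark matter~\cite{ADK,KNNPSS} and hot Yang--Mills theory~\cite{YM}.

The difficulty is that a total derivative with respect to a loop frequency does not integrate to zero in a medium. One response is to use spatial derivatives only~\cite{NS,SIRENA}, which enlarges the family of integrals by one numerator index per loop. \"Osterman, Schicho and Vuorinen~\cite{OSV}, building on~\cite{GOS}, retained the temporal derivatives. Their relations contain inhomogeneous terms with differentiated distribution functions, which become tractable as $T\to0$, and were worked out at one and two loops. At $T=0$, Abreu, Delto and Kurkela~\cite{ADK} have since carried out a four-loop reduction of cut diagrams, again with boundary terms. The independent calculation~\cite{KNNPSS} uses $(d+1)$-dimensional identities only where no fermionic contour is differentiated, and keeps nine-propagator integrals among its masters.

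Much less has been proved for general indices. Massless two-loop vacuum sum-integrals at $\mu=0$ factorize into one-loop ones. This was shown for bosons in~\cite{DNS} and for fermions in~\cite{SIRENA}, starting from a formula for collinear masses~\cite{DS}. The extension to $\mu\neq0$ was argued in~\cite{OSV} under an assumption about the continuation to complex masses. At three loops, reductions to basketball integrals have been found by computer for specific indices~\cite{MS,SIRENA}. We know of no general thermal reduction theorem beyond two loops.

In this paper we give $(d+1)$-dimensional identities that have no boundary terms at any $T$ and $\mu$, and use them to prove such a theorem. The identities are of second order in derivatives. Their closest precursors are the composite spatial operators devised for particular sunset integrals in~\cite{NS,LSS,OSV}. We also draw on three ideas from vacuum field theory: the Lie algebra of IBP operators~\cite{Lee}, its subalgebra that preserves the span of the inverse propagators~\cite{Kol}, and Baikov's method of proving irreducibility through special solutions~\cite{Baikov}. Operator-valued minors of the kind we use are classical in invariant theory, where they go back to Capelli~\cite{HU}.

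Our notation is fixed in sec.~\ref{sec:setup}. In sec.~\ref{sec:ibp} we derive the identities and state their completeness, and in sec.~\ref{sec:two} we test them at two loops. Section~\ref{sec:higher} contains the thermal triangle rule and the classification of vacuum topologies through four loops. Section~\ref{sec:concl} discusses the limits of these results. The proofs of completeness and irreducibility are given in appendices~\ref{app:complete} and~\ref{app:irr}.

\section{Formalism and notation}
\label{sec:setup}

We work in $D=d+1$ Euclidean dimensions with loop momenta $K_i=(\omega_i,\mathbf{k}_i)$, $i=1,\dots,L$. External momenta, if present, are labeled $K_j$ with $j>L$. The frequencies are $2n\pi T$ for bosons and $(2n+1)\pi T+i\mu_i$ for fermions. The sum-integral of an integrand $G$ is
\begin{equation}
  \av{G}\equiv T^L\sum_{\omega_1,\dots,\omega_L}\int_{\mathbf{k}_1,\dots,\mathbf{k}_L}G\,,
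\end{equation}
where the dimensionally regularized spatial integrals are performed first. As in~\cite{GOS,OSV}, zero temperature means the limit $T\to0$. None of our coefficients depends on $T$, so all identities survive this limit.

A \emph{sector} is a set of inverse propagators $x_e=\ell_e^2+m_e^2$, $e=1,\dots,E$, with each $\ell_e$ a linear combination of the $K_j$. The $x_e$ are affine functions of the loop-dependent scalar products $S_{ij}=K_i\cdot K_j$. We take their linear parts to be independent, as can be arranged by partial fractions. With coefficients that are complex rational functions of $d$ and of the external parameters, we define
\begin{equation}
  \cF=\{\text{polynomials in }S_{ij}\text{ and }1/x_e\}\,,\qquad
  \cG=\cF[\omega_1,\dots,\omega_L]\,.
\end{equation}
Elements of $\cF$ are called \emph{covariant}; they are the integrands one meets in vacuum. The subspaces $\cF^<$ and $\cG^<$ are spanned by subsector integrands, in which at least one $x_e$ is absent from the denominator. The corner integrand is $F_0=1/(x_1\cdots x_E)$.

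Let $t_i=\partial/\partial\omega_i$ at fixed spatial momenta. The vacuum IBP operators split as
\begin{equation}
  \Theta_{ij}\equiv\frac{\partial}{\partial K_i^\nu}\circ K_j^\nu=\theta_{ij}+t_i\,\omega_j\,,\qquad
  \theta_{ij}\equiv\frac{\partial}{\partial\mathbf{k}_i}\circ\mathbf{k}_j\,,
\end{equation}
where all operators act on integrands. The spatial IBP identities form the space $\cB=\sum_{ij}\theta_{ij}\,\cG$, and we write $G\simeq G'$ if $G-G'\in\cB$. Our only analytic input is the standard vanishing of spatial total derivatives in dimensional regularization, by which $G\simeq G'$ implies $\av{G}=\av{G'}$.

Since $t_i$ and $\omega_j$ commute with every $\theta_{kl}$, they map $\cB$ into itself. Replacing the factors one at a time from the left, we therefore obtain
\begin{equation}
\label{eq:replace}
  \Theta_{i_1j_1}\cdots\Theta_{i_nj_n}\,G\;\simeq\;(t_{i_1}\omega_{j_1})\cdots(t_{i_n}\omega_{j_n})\,G\,.
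\end{equation}

\section{Covariant integration-by-parts relations}
\label{sec:ibp}

\subsection{Minors of the vacuum operators}

In vacuum, every entry of the matrix $\Theta_{ij}$ gives a vanishing integral. Equation~\eqref{eq:replace} shows that in a medium this matrix acts like $t_i\omega_j$, which has rank one up to operator ordering. We therefore consider its minors,
\begin{align}
\label{eq:C}
  \bC_{ik;jl}&\equiv\Theta_{ij}\Theta_{kl}-\Theta_{il}\Theta_{kj}+\delta_{jk}\Theta_{il}-\delta_{kl}\Theta_{ij}
  \nonumber\\
  &=\frac{\partial}{\partial K_i^\nu}\frac{\partial}{\partial K_k^\sigma}\circ
  \bigl(K_j^\nu K_l^\sigma-K_l^\nu K_j^\sigma\bigr)\,.
\end{align}
Here $i,k\le L$, while $j$ and $l$ may also label external momenta.

\medskip\noindent\textbf{Covariant identities.}
\emph{For every $G\in\cG$ we have $\bC_{ik;jl}G\in\cB$. Hence, for any $T$, chemical potentials and masses,}
\begin{equation}
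\label{ibp1}
  \av{\bC_{ik;jl}\,G}=0\,.\tag{ibp.1}
\end{equation}

Indeed, eq.~\eqref{eq:replace} and $[t_k,\omega_j]=\delta_{jk}$ give
\begin{equation}
  (\Theta_{ij}\Theta_{kl}+\delta_{jk}\Theta_{il})\,G\simeq t_it_k\,\omega_j\omega_l\,G\,.
\end{equation}
The right-hand side is symmetric in $j$ and $l$, and $\bC_{ik;jl}G$ is the antisymmetrized left-hand side. Put differently, the tensor in eq.~\eqref{eq:C} has no $\nu=\sigma=0$ component, so at least one of the two derivatives is always spatial.

The operators $\bC$ do not refer to the rest frame of the medium, and they map $\cF$ into $\cF$. To make their action explicit, let $F=\prod_e x_e^{-\alpha_e}$. The divergence of the tensor in eq.~\eqref{eq:C} with respect to $K_i^\nu$ is $d\,(\delta_{ij}K_l-\delta_{il}K_j)^\sigma$, and similarly for $K_k^\sigma$. The second derivative of $\ln F$ is symmetric in $\nu,\sigma$, because each $x_e$ depends on a single vector, and so it drops out. The product rule then gives
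\begin{equation}
\label{eq:explicit}
\begin{aligned}
  \bC_{ik;jl}F&=\bigl[M_{ij}M_{kl}-M_{il}M_{kj}+d\,(\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj})\bigr]F\,,\\
  M_{ij}&=d\,\delta_{ij}+K_j\cdot\frac{\partial\ln F}{\partial K_i}\,.
\end{aligned}
\end{equation}

\subsection{Completeness}
\label{sec:complete}

The spatial system has $L$ more indices than~\eqref{ibp1}. Seeds with high powers of the frequencies might thus be expected to yield further relations among covariant integrals. For massless vacuum diagrams they do not. Let $\cJ=\sum\bC_{ik;jl}\,\cF$, let $\cF_h$ be the part of $\cF$ homogeneous of degree $h$ in the $S_{ij}$, and set
\begin{equation}
  \kappa_h=\bigl[(L-1)D+2h\bigr]\bigl[LD+2h-2\bigr]\,,\qquad
  \bar\Theta_{ij}=\Theta_{ij}-\delta_{ij}\,.
\end{equation}

\medskip\noindent\textbf{Completeness.}
\emph{In any massless vacuum sector with $L\ge2$,}
\begin{equation}
\label{eq:complete}
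  \cF\cap\cB=\cJ\,.
\end{equation}
\emph{Moreover, frequency numerators can be removed in pairs: for $F\in\cF_{h-1}$,}
\begin{equation}
\label{ibp2}
  \omega_i\omega_j\,F\simeq\frac{1}{\kappa_h}\sum_{a,b=1}^{L}
  \bigl(\bar\Theta_{ai}\bar\Theta_{bj}-\delta_{aj}\bar\Theta_{bi}\bigr)\,(S_{ab}F)\,.\tag{ibp.2}
\end{equation}

Both statements are proved in appendix~\ref{app:complete}. Relation~\eqref{ibp2} may be multiplied by further frequencies and iterated, and it introduces no new denominators. Spatial IBP does not mix even and odd numbers of frequencies. Its entire even part is therefore equivalent to~\eqref{ibp1} on the vacuum family $\cF$.

This also settles what can be obtained by eliminating the boundary terms from the relations of~\cite{OSV}. The temporal relations there state that a derivative of a distribution function may be replaced by $-t_i$ acting on the integrand. This replacement makes them tautologies, and it maps the spatial relations into $\cB$. Any relation among covariant integrals obtained by linear elimination thus lies in $\cJ$. \emph{Evaluating} the boundary terms at $T=0$ does give additional information, specific to that limit.

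\section{Two-loop integrals: a first application}
\label{sec:two}

At two loops there is a single vacuum-diagram operator, $\bC=\bC_{12;12}$. Consider the sunset $\cS_{\alpha_1\alpha_2\alpha_3}=\av{x_1^{-\alpha_1}x_2^{-\alpha_2}x_3^{-\alpha_3}}$ with $x_e=\ell_e^2$ and $\ell_1+\ell_2+\ell_3=0$. In the $d$-independent part of eq.~\eqref{eq:explicit}, each pair of lines contributes $4\det S\,\alpha_e\alpha_f/(x_ex_f)$. With $\lambda=-4\det S=\sum_e x_e^2-2\sum_{e<f}x_ex_f$, we find
\begin{equation}
\label{eq:twoloop}
  \bC F=\Bigl[d\,(d+1-2\alpha_1-2\alpha_2-2\alpha_3)-\lambda\sum_{e<f}\frac{\alpha_e\alpha_f}{x_ex_f}\Bigr]F\,.
\end{equation}
The indices $(1,1,1)$ and $(1,1,2)$ give, in one step each,
\begin{align}
\label{eq:S111}
  (d-2)(d-3)\,\cS_{111}&=2\sum_{e<f}\av{\frac{\ell_e\cdot\ell_f}{x_e^2x_f^2}}\,,\\
  (d-2)(d-5)\,\cS_{112}&=\av{\frac{1}{x_1^2x_2^2}-\frac{1}{x_1^2x_3^2}-\frac{1}{x_2^2x_3^2}
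  +\frac{4\,\ell_1\cdot\ell_3}{x_1^2x_3^3}+\frac{4\,\ell_2\cdot\ell_3}{x_2^2x_3^3}}\,.
\end{align}
Only the temporal parts of the scalar products survive the angular integrations.

As a check, take $\ell_1=P$ and $\ell_2=-Q$, with $P,Q$ fermionic at the same $\mu$. Write $\mathcal{I}_\alpha^s=\av{p_0^s/[P^2]^\alpha}$, and $\mathcal{I}^b_\alpha$ for the bosonic integral with $s=0$. The right-hand sides become $-2[\mathcal{I}_2^1]^2$ and $[\mathcal{I}_2^0]^2-2\,\mathcal{I}_2^0\,\mathcal{I}_2^b$. These are the results that were obtained in~\cite{OSV} from an ansatz of ten spatial operators.

\section{Three loops, four loops and beyond}
\label{sec:higher}

We call a sector \emph{reducible} if $\cG=\cB+\cG^<$. All its sum-integrals are then finite linear combinations of sum-integrals with fewer lines, at every $T$ and $\mu$.

\subsection{A thermal triangle rule}

Choose two loop momenta $P$ and $Q$, possibly after a linear change of variables, and define
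\begin{equation}
  N_P=P\cdot\partial_P\,,\qquad N_Q=Q\cdot\partial_Q\,,\qquad
  X=Q\cdot\partial_P\,,\qquad Y=P\cdot\partial_Q\,.
\end{equation}
They obey $[N_P,Y]=Y=-[N_Q,Y]$, $[N_Q,X]=X=-[N_P,X]$ and $[X,Y]=N_Q-N_P$. The minor with rows and columns $P,Q$ is
\begin{equation}
\label{eq:casimir}
  \bC=(d+N_P)(d+1+N_Q)-YX\,,
\end{equation}
and the commutators give $\bC Y=Y\bC$.

\medskip\noindent\textbf{Thermal triangle rule.}
\emph{Suppose that $N_P$, $N_Q$ and $X$ map the linear span of $x_1,\dots,x_E$ into itself. Then the sector is reducible.}

\emph{Explicitly, let $r_P$ and $r_Q$ be the traces of $N_P$ and $N_Q$ on this span. The space $\cG$ is spanned by integrands $G=g_1\cdots g_sF_0$, where each $g$ is an $S_{ij}$, an $\omega_i$ or a derivative $\partial/\partial S_{ij}$ at fixed frequencies. Let $p+r_P$ and $q+r_Q$ be the degrees of $g_1\cdots g_s$ in $P$ and $Q$, with derivatives counted negatively. Then $p,q$ are integers,}
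\begin{equation}
\label{ibp3}
  \av{G}=\av{\,\prod_{k=0}^{2s}\Bigl[1-\frac{\bC}{(d+p-k)(d+1+q+k)}\Bigr]\,G}\,,\tag{ibp.3}
\end{equation}
\emph{and the integrand on the right lies in $\cG^<$.}

\medskip
To prove this, complete the $x_e$ to a set of affine coordinates on the space of scalar products. Each $\partial/\partial x_e$ is then a constant linear combination of the $\partial/\partial S_{ij}$, so the stated integrands span $\cG$. All operators involved preserve $\cG^<$. In this proof, $\equiv$ denotes equality modulo $\cG^<$.

If a vector field $v$ satisfies $vx_e=\sum_f v_{ef}x_f$, then
\begin{equation}
  vF_0=-\sum_{e,f}v_{ef}\frac{x_f}{x_e}\,F_0\equiv-(\operatorname{tr}v)\,F_0\,,
\end{equation}
because every term with $f\neq e$ cancels line $f$. On affine functions of the $S_{ij}$, the operators $N_P$ and $N_Q$ are diagonalizable with integer eigenvalues, and $X$ is nilpotent. The same holds on any invariant subspace. Hence $r_P$ and $r_Q$ are integers, and
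\begin{equation}
  N_PF_0\equiv-r_PF_0\,,\qquad N_QF_0\equiv-r_QF_0\,,\qquad XF_0\equiv0\,.
\end{equation}

Each factor $g$ has definite degrees in $P$ and $Q$, so $N_PG\equiv pG$ and $N_QG\equiv qG$. Furthermore, $X$ acts linearly on the variables $S_{ij}$ and $\omega_i$, which are at most quadratic in $P$. Three commutators with $X$ therefore annihilate each of them, and also each $\partial/\partial S_{ij}$, which transform in the dual representation. The Leibniz rule gives $X^{2s+1}G\equiv0$.

On $X^kG$, the operators $N_P$ and $N_Q$ act as $p-k$ and $q+k$. Set $c_k=(d+p-k)(d+1+q+k)$. Equation~\eqref{eq:casimir} and $\bC Y=Y\bC$ imply
\begin{equation}
  (c_k-\bC)\,Y^kX^kG\equiv Y^{k+1}X^{k+1}G\,.
\end{equation}
By induction, $\prod_{k=0}^{2s}(c_k-\bC)\,G\equiv Y^{2s+1}X^{2s+1}G\equiv0$. No $c_k$ vanishes identically in $d$, so the integrand on the right of~\eqref{ibp3} is defined and lies in $\cG^<$. It differs from $G$ by an element of $\bC\,\cG\subset\cB$, which completes the proof.

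Note that we never divide by a frequency. Bosonic zero modes thus need no separate treatment, and the statistics of the lines play no role.

\subsection{Graphical form and one-step reductions}

For a massless planar vacuum diagram, assign a momentum $y_a$ to each face $a$, so that a line between faces $a$ and $b$ carries $y_a-y_b$. Write $a\prec b$ if $a$ is adjacent to $b$ and every other neighbor of $a$ is also a neighbor of $b$. The vacuum triangle rule uses one such pair. \emph{The thermal rule applies whenever three distinct faces form a chain $a\prec b\prec c$.}

To see this, set $y_a=P$, $y_b=Q$ and $y_c=0$. Let $a$ and $b$ have $n_a$ and $n_b$ neighbors outside the chain. For each such neighbor $y$, the square $y^2$ is an inverse propagator. The span of the $x_e$ therefore has a basis consisting of $P^2$, $Q^2$, $P\cdot Q$, the $n_a$ products $P\cdot y$, the $n_b$ products $Q\cdot y$, and the $x_e$ independent of $P$ and $Q$. This span is invariant under $N_P$ and $N_Q$. It is invariant under $X$ because $Q\cdot y$ occurs whenever $P\cdot y$ does. We read off $r_P=3+n_a$ and $r_Q=3+n_b$, so the corner integral reduces in one step with
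\begin{equation}
\label{eq:c0}
  c_0=(d-3-n_a)(d-2-n_b)\,.
\end{equation}
The argument is local. It applies, for instance, to a two-loop kite self-energy or ladder vertex, together with its legs, inside an arbitrary larger diagram. The remainder may be nonplanar, massive, or attached to external legs.

For $n_a=n_b=n$ the result is compact. Let $x_1=P^2$, $x_2=Q^2$, $x_3=(P-Q)^2$ and
\begin{equation}
  F=\frac{f}{x_1x_2x_3}\prod_{r=1}^{n}\frac{1}{y_r^2\,(P-y_r)^2\,(Q-y_r)^2}\,,
\end{equation}
where $f$ is independent of $P$ and $Q$. In eq.~\eqref{eq:explicit} we have $M_{PP}=d-n-3-u$ and $M_{PQ}=-v$, with
\begin{align}
  u&=\frac{x_1-x_2}{x_3}+\sum_{r}\frac{x_1-y_r^2}{(P-y_r)^2}\,,\\
  v&=\frac{x_2-x_3}{x_1}+\frac{x_1-x_2}{x_3}+\sum_{r}\frac{x_1-x_3+(Q-y_r)^2-y_r^2}{(P-y_r)^2}\,.
\end{align}
Denoting the exchange $P\leftrightarrow Q$ by a tilde, we obtain
\begin{equation}
\label{eq:onestep}
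  (d-n-3)(d-n-2)\av{F}=\av{F\bigl[(d-n-3)(u+\tilde u)-u\tilde u+v\tilde v-n-3\bigr]}\,.
\end{equation}
As a Laurent polynomial in the inverse propagators, $v\tilde v$ has the constant term $n+3$. The bracket thus has no constant term, and each of its monomials cancels a line.

For $n=0$ we recover eq.~\eqref{eq:S111}, and $n=1$ reduces the three-loop Mercedes diagram. For $n=2$, with $f$ any power of $y_1\cdot y_2$, we obtain the four-loop prism. This includes the nine-propagator integral displayed in eq.~(2.9) of~\cite{KNNPSS}, with $(P,Q,y_1,y_2)=(P_1,P_4,P_2,P_3)$. Its prefactor $(d-5)(d-4)$ does not vanish at $d=3$.

\subsection{All vacuum topologies through four loops}

After lines with equal momenta are merged, the non-factorizing planar $L$-loop topologies correspond by duality to the 2-connected simple planar graphs on $L+1$ vertices. There are one, three and nine of these for $L=2,3,4$. The only nonplanar topology in this range is $K_{3,3}$. All fourteen are listed in table~\ref{tab}.

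\begin{table}[t]
\centering
\begin{tabular}{cclll}
\hline
$L$ & lines & topology & non-adjacent faces & chain\\
\hline
2 & 3 & sunset & none & $1\prec2\prec0$\\
3 & 6 & Mercedes & none & $1\prec2\prec0$\\
3 & 5 & spectacles & 12 & $1\prec3\prec0$\\
4 & 9 & prism & 12 & $3\prec4\prec0$\\
4 & 8 & Mercedes with a bubble insertion & 12, 13 & $1\prec4\prec0$\\
4 & 7 & ring with three bubble insertions & 12, 13, 23 & $1\prec4\prec0$\\
4 & 7 & sunset with bubbles on two lines & 12, 23, 34 & $3\prec1\prec0$\\
\hline
3 & 4 & basketball & 01, 23 & \\
4 & 9 & $K_{3,3}$ & (nonplanar) & \\
4 & 8 & wheel & 12, 34 & \\
4 & 7 & kite joined to a bubble & 04, 12, 13 & \\
4 & 6 & triangle with $2+2+2$ lines & 04, 12, 13, 23 & \\
4 & 6 & triangle with $1+2+3$ lines & 01, 12, 23, 34 & \\
4 & 5 & five-line banana & 01, 12, 23, 34, 04 & \\
\hline
\end{tabular}
\caption{The non-factorizing vacuum topologies with two to four loops. Faces are numbered $0,\dots,L$, and every pair not listed shares a line. The upper seven topologies are reducible and the lower seven are not.}
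\label{tab}
\end{table}

\medskip\noindent\textbf{Classification.}
\emph{For massless lines, exactly the upper seven topologies of table~\ref{tab} are reducible. For the lower seven, $F_0\notin\cB+\cG^<$. This remains true if the relations from symmetries of the sector are added to $\cB$.}

\medskip
Reducibility follows from the chains in the table. The converse is proved in appendix~\ref{app:irr}.

The rule also applies to a product of topologies if it applies to one factor. We may thus iterate it until only irreducible factors remain, discarding scaleless terms. Numerators that couple different factors separate upon averaging over their relative spatial orientations. At any $T$ and $\mu$, and for all integer indices and polynomial numerators, massless vacuum sum-integrals therefore reduce as follows:
\begin{itemize}
\item[(i)] at two loops, to products of one-loop sum-integrals;
\item[(ii)] at three loops, to such products and to basketballs;
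\item[(iii)] at four loops, to such products, to basketballs times one-loop factors, and to the last six topologies of table~\ref{tab}.
\end{itemize}
The resulting integrals may carry raised powers and numerators. Statement (i) extends the factorization theorems of~\cite{DNS,SIRENA} to nonzero and unequal chemical potentials, and needs no continuation in the masses.

\section{Conclusions and outlook}
\label{sec:concl}

A medium singles out only one direction, so the matrix of vacuum IBP operators retains vanishing $2\times2$ minors. This gives $(d+1)$-dimensional identities that close on the vacuum family of integrands. In contrast to the relations of~\cite{OSV}, they contain no inhomogeneous terms and need no low-temperature limit. They are consequences of spatial IBP, and for covariant massless vacuum integrals they exhaust it. Their simple algebra is what permits the all-index solution~\eqref{ibp3}, which finds every reducible topology in table~\ref{tab}.

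Two qualifications are in order. First, fewer lines need not mean an easier evaluation. Raised propagators can be more infrared sensitive, and the coefficients can have poles at $d=3$, as eq.~\eqref{eq:c0} shows for the spectacles ($n_a=0$, $n_b=1$). Second, irreducibility refers to spatial identities seeded in the sector and its subsectors. It does not exclude relations of a different origin, such as the additional identities available at $T=0$~\cite{OSV,ADK,KNNPSS}.

\subsection{Open directions}

At four loops, eq.~\eqref{eq:complete} allows a Laporta reduction to use ten indices instead of fourteen. The price is 36 second-order identities per seed instead of 16 first-order ones, and we have not tested which system is faster. We have also not proved completeness with masses or external momenta, where~\eqref{ibp1} and~\eqref{ibp3} remain valid. Finally, beyond four loops our criterion is only known to be sufficient.

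\appendix

\section{Proof of completeness}
\label{app:complete}

We consider a massless vacuum sector with $L\ge2$, so that no $\kappa_h$ vanishes identically in $d$. Repeated loop indices are summed. Define $\partial_{ij}=\frac12(1+\delta_{ij})\,\partial/\partial S_{ij}$ and $e_{ij}=\Theta_{ij}-D\delta_{ij}=K_j\cdot\partial/\partial K_i$. For $F\in\cF$,
\begin{equation}
\label{eq:basic}
  e_{ij}F=2S_{jl}\partial_{il}F\,,\qquad
  t_iF=2\omega_l\partial_{il}F\,,\qquad
  [e_{ij},S_{ab}]=\delta_{ia}S_{jb}+\delta_{ib}S_{ja}\,.
\end{equation}
On $\cF_h$, the trace $\Theta_{aa}$ acts as the number $LD+2h$.

\subsection{Removing frequency numerators}

For $H\in\cF$, the difference $(\partial_{K_a}\!\cdot\partial_{K_b}-t_at_b)H=2\theta_{am}\partial_{bm}H$ lies in $\cB$. Also, $\partial_{K_a}\!\cdot\partial_{K_b}H=2\Theta_{am}\partial_{bm}H$. Take $H=S_{ab}F$ with $F\in\cF_{h-1}$ and sum over $a,b$. Since $2\partial_{bm}(S_{ab}F)=[(L+1)\delta_{am}+e_{ma}]F$, we obtain
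\begin{equation}
  t_at_b\,S_{ab}F\simeq\bigl[\Theta_{am}\Theta_{ma}+(L+1-D)\,\vartheta\bigr]F\,,\qquad
  \vartheta=LD+2h-2\,.
\end{equation}
The identity $\bC_{am;am}F\simeq0$ reads $\Theta_{am}\Theta_{ma}F\simeq\vartheta(\vartheta+1-L)F$. Hence
\begin{equation}
  t_at_b\,S_{ab}F\simeq\vartheta(\vartheta+2-D)F=\kappa_hF\,.
\end{equation}
Now multiply by $\omega_i\omega_j$, and use $\omega_i\omega_jt_at_b=(\omega_it_a)(\omega_jt_b)-\delta_{aj}\omega_it_b$ and $\omega_it_a=t_a\omega_i-\delta_{ai}$. Equation~\eqref{eq:replace} then gives~\eqref{ibp2}.

\subsection{Absence of further covariant relations}

We already know that $\cJ\subset\cF\cap\cB$. For the converse we construct a linear map that annihilates the spatial identities, and whose kernel on $\cF_h$ lies in $\cJ$.

Let $W$ be the Weyl algebra generated by symbols $t_i,\omega_i$ with $[t_i,\omega_j]=\delta_{ij}$. Let $\mathcal{N}$ be the quotient of $W\otimes\cF$ by the relations
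\begin{equation}
\label{eq:N}
  w\,t_i\omega_j\otimes F=w\otimes\Theta_{ij}F\,.
\end{equation}
The algebra $W$ acts on $\mathcal{N}$ by left multiplication.

\paragraph{Step 1: if $1\otimes F=0$ in $\mathcal{N}$, then $F\in\cJ$.}
The operators $\Theta_{ij}$ and $t_i\omega_j$ both satisfy $[E_{ij},E_{kl}]=\delta_{il}E_{kj}-\delta_{jk}E_{il}$. An element $u$ of the corresponding enveloping algebra thus has two realizations, $u(\Theta)$ and $u(t\omega)$. Grade $W$ by the number of $\omega$'s minus the number of $t$'s. By induction on the order, every element of degree zero is of the form $u(t\omega)$.

Suppose $u(t\omega)=0$. The highest-order part of $u$, read as a commutative polynomial, then vanishes under $E_{ij}\mapsto t_i\omega_j$ with commuting variables. Two monomials have the same image exactly when they differ by a permutation of their column indices. The highest-order part therefore lies in the ideal of $2\times2$ minors. These minors are the highest-order parts of the $\bC$'s, and $\bC(t\omega)=0$. Subtracting terms $\bC\,u'$ lowers the order of $u$, and induction gives $u=\sum\bC\,u'$. In particular, $u(\Theta)\cF\subset\cJ$.

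We can thus define a map $w\otimes F\mapsto u(\Theta)F\in\cF/\cJ$, where $u(t\omega)$ is the degree-zero part of $w$. It respects eq.~\eqref{eq:N} and sends $1\otimes F$ to the class of $F$, which proves the claim.

\paragraph{Step 2: a degree-raising map.}
Define
\begin{equation}
  \Lambda(w\otimes F)=w\,t_at_b\otimes S_{ab}F\,.
\end{equation}
This respects eq.~\eqref{eq:N}. Moving $t_i\omega_j$ to the right of $t_at_b$ produces $-2wt_it_b\otimes S_{jb}F$, and moving $\Theta_{ij}$ to the right of $S_{ab}$ produces the opposite term. Hence $\Lambda$ is defined on $\mathcal{N}$, and it commutes with the action of $W$. We claim that, for $F\in\cF_h$,
\begin{equation}
\label{eq:key}
  2\omega_l\,\Lambda(1\otimes\partial_{il}F)=\kappa_h\,t_i\otimes F\,.
\end{equation}

Using $\omega_lt_at_b=t_at_b\omega_l-\delta_{al}t_b-\delta_{bl}t_a$ and eq.~\eqref{eq:N}, the left-hand side becomes
\begin{equation}
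\label{eq:mid}
  t_a\otimes\bigl[(D-2)\,e_{ia}F+2e_{bl}(S_{ab}\partial_{il}F)\bigr]
  =t_a\otimes\bigl[(D-2)\,e_{ia}+e_{ba}e_{ib}\bigr]F\,.
\end{equation}
The equality holds because the operator $e_{bl}\circ S_{ab}=(L+1)S_{al}+2S_{ab}S_{lm}\partial_{bm}$ is symmetric in $a$ and $l$. Next, $t_at_b\omega_a=t_bt_a\omega_a$ implies, for any $H\in\cF_h$,
\begin{equation}
  t_a\otimes e_{ba}H=t_b\otimes(\Theta_{aa}-D)H=\gamma\,t_b\otimes H\,,\qquad\gamma=(L-1)D+2h\,.
\end{equation}
Applying this once to the first term of eq.~\eqref{eq:mid} and twice to the second gives $\gamma(\gamma+D-2)\,t_i\otimes F$. This is eq.~\eqref{eq:key}.

\paragraph{Step 3: conclusion.}
The $\theta_{ij}$ preserve the mass dimension, so it suffices to consider $F\in\cF_h\cap\cB$. We can write $F=\theta_{ij}G_{ij}$, where each $G_{ij}$ is a sum of terms $\pi(\omega)H$ with $\pi$ a polynomial, $H\in\cF_{h-n}$ and $n\ge0$. On all terms of this form, define
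\begin{equation}
  \phi\bigl(\pi(\omega)H\bigr)=\frac{\pi(\omega)\,\Lambda^n(1\otimes H)}{\kappa_h\,\kappa_{h-1}\cdots\kappa_{h-n+1}}\in\mathcal{N}\,,
\end{equation}
with denominator 1 for $n=0$. The map $\phi$ commutes with the $\omega_i$ by construction. It commutes with the $t_i$ by eqs.~\eqref{eq:basic} and~\eqref{eq:key} and the Leibniz rule. By eq.~\eqref{eq:N},
\begin{equation}
  \phi(\Theta_{ij}H)=t_i\omega_j\,\phi(H)=\phi(t_i\omega_jH)\,,
\end{equation}
so $\phi(\theta_{ij}H)=0$. Since $\theta_{ij}$ commutes with $\pi(\omega)$, we find $1\otimes F=\phi(F)=0$. Step 1 gives $F\in\cJ$, which proves eq.~\eqref{eq:complete}.

\section{Irreducibility of the remaining topologies}
\label{app:irr}

Following the strategy of~\cite{Baikov}, we construct for each of the seven sectors a linear functional $\Phi$ that vanishes on $\cJ$ and $\cF^<$ but not on $F_0$.

This is sufficient. If $F_0\simeq G^<$ with $G^<\in\cG^<$, we may take $G^<$ to be even in the frequencies. Relation~\eqref{ibp2} converts it to some $F^<\in\cF^<$. Then $F_0-F^<\in\cJ$ by eq.~\eqref{eq:complete}, contradicting $\Phi(F_0)\neq0$. The linear changes of loop momenta that permute the $x_e$ form a finite group, which preserves $\cB$, $\cJ$, $\cF^<$ and $F_0$. Averaging $\Phi$ over this group extends the argument to the symmetry relations.

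\subsection{Two families of solutions}

We use the weights
\begin{equation}
  \rho_{\rm I}=(\det S)^{\frac{d-L}{2}}\,e^{-V^2}\,,\qquad
  \rho_{\rm II}=\bigl[\det(S-\omega\omega^T)\bigr]^{\frac{d-L-1}{2}}\,.
\end{equation}
Here $V$ is a fixed linear combination of the loop momenta, so that $V^2$ is linear in $S$. In $\rho_{\rm II}$ the $\omega_i$ are fixed numbers. For either weight, $\rho\,\bC F$ is a total derivative in the $S_{ij}$.

For $\rho_{\rm II}$, this follows from $\bC F\in\cB$ and the identity
\begin{equation}
  \rho_{\rm II}\,\theta_{ij}G=2\,\partial_{il}\bigl[(S_{jl}-\omega_j\omega_l)\,\rho_{\rm II}\,G\bigr]\,.
\end{equation}
The same identity with $\omega=0$ and $d\to D$ shows that $(\det S)^{(d-L)/2}\,\Theta_{ij}H$ is a total derivative for any function $H(S)$. For $\rho_{\rm I}$ we may therefore move both derivatives in eq.~\eqref{eq:C} onto $e^{-V^2}$. The second derivative of this function is symmetric in $\nu,\sigma$, so the contraction vanishes.

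Complete the $x_e$ to linear coordinates $(x,z)$, and let $\cV=\{x=0\}$. Suppose that $\Omega$ is a nonempty open set of real $z$ with the following properties:
\begin{itemize}
\item[(a)] the determinant in $\rho$ is nonzero with constant phase on $\Omega$, and vanishes on its boundary;
\item[(b)] for $\rho_{\rm I}$, $V^2\ge c|z|$ on $\Omega$ with some $c>0$; for $\rho_{\rm II}$, $\Omega$ is bounded.
\end{itemize}
The coordinates $z$ may be complex linear combinations of the $S_{ij}$. We define
\begin{equation}
  \Phi(F)=\int_\Omega{\rm d}z\;\operatorname*{Res}_{x_1=\dots=x_E=0}\,\rho\,F\,.
\end{equation}
A putative reduction involves finitely many terms, so we may evaluate it at a large real $d$ that avoids the poles of its coefficients. All integrands then decay rapidly, and they extend by zero to continuously differentiable functions of $z$. Total $z$-derivatives integrate to zero, while total $x$-derivatives and elements of $\cF^<$ have no residue. Finally, $\Phi(F_0)=\int_\Omega\rho\neq0$ by (a). It remains to find $\Omega$ in each case.

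\subsection{Integration domains}

\paragraph{Basketball, five-line banana and $2+2+2$ triangle.}
Group the lines into bundles of sizes $2+2$, $2+3$ and $2+2+2$, respectively. Orient them so that each bundle has the same total momentum $V$, and use $\rho_{\rm I}$. Let $\Omega$ consist of the real $S\in\cV$ of signature $(+,-,\dots,-)$ for which all the null vectors $\ell_e$ lie on the same half of the light cone. Generic decays of a timelike $V$ show that $\Omega$ is nonempty. The signature and the relative time orientations are locally constant where $\det S\neq0$, which gives (a). The inequalities $0\le\ell_e\cdot\ell_f\le V^2$ give (b).

\paragraph{Wheel.}
With $y_0=0$, the only nonzero scalar products on $\cV$ are $z_1=y_1\cdot y_2$ and $z_2=y_3\cdot y_4$. Hence $\det S=(z_1z_2)^2$. We use $\rho_{\rm I}$ with $V=y_1+\dots+y_4$, so that $V^2=2(z_1+z_2)$, and take $\Omega=\{z_1,z_2>0\}$.

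\paragraph{$K_{3,3}$.}
The nine momenta form a $3\times3$ array $\ell_{ab}$ with vanishing row and column sums. Choose those with $a,b\le2$ as loop momenta. Their only nonzero products on $\cV$ are $\ell_{11}\cdot\ell_{22}=-\ell_{12}\cdot\ell_{21}=z$, so $\det S=z^4$. We use $\rho_{\rm I}$ with $V=\ell_{11}+\ell_{22}$ and $\Omega=\{z>0\}$.

\paragraph{$1+2+3$ triangle.}
The lines are $K$; $P$, $P-K$; and $Q$, $R$, $Q+R-K$. On $\cV$ we have $K^2=P^2=K\cdot P=Q^2=R^2=0$ and $Q\cdot R=K\cdot(Q+R)$. With $V=P+Q-R$,
\begin{equation}
  \det S=(\det Z)^2\,,\qquad V^2=2\operatorname{tr}(BZ)\,,\qquad
  Z=\begin{pmatrix}K\!\cdot\!Q&K\!\cdot\!R\\P\!\cdot\!Q&P\!\cdot\!R\end{pmatrix},\qquad
  B=\begin{pmatrix}-1&1\\-1&-1\end{pmatrix}.
\end{equation}
The entries of $Z$ are coordinates on $\cV$, and $B$ is invertible. We use $\rho_{\rm I}$ and let $\Omega$ be the set where $BZ$ is Hermitian and positive definite.

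\paragraph{Kite joined to a bubble.}
The lines are $P$, $Q$, $R$, $P-K$, $Q-K$, $R-K$ and $P-Q$. In the basis $(P-Q,\;Q-K/2,\;R-K/2,\;K)$, the general element of $\cV$ is
\begin{equation}
  S=\begin{pmatrix}0&0&z_3&0\\0&z_1&iz_2&0\\z_3&iz_2&z_1&0\\0&0&0&-4z_1\end{pmatrix}.
\end{equation}
Here we use $\rho_{\rm II}$ with $\omega=(1,0,1,0)$, for which
\begin{equation}
  \det(S-\omega\omega^T)=-4z_1\Bigl\{z_1\bigl[1-z_1-(z_3-1)^2\bigr]-z_2^2\Bigr\}\,.
\end{equation}
Let $\Omega$ be the set where both $z_1$ and the curly bracket are positive. It is nonempty and bounded, and it satisfies (a). This completes the classification.

\end{document}
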